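\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\lineb}[1]{\mathcal{L}_{#1}}

\begin{document}
\pagestyle{plain}
\title{A length inequality for spherical Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R.~Hodges--A.~Yong determined which bigrassmannian permutations index
\emph{Levi-spherical} Schubert varieties, and matched the answer with a condition on
reduced words. We prove their theorem in about a page, from the Bruhat decomposition:
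both the geometric and the combinatorial condition come down to $ab\leq a+b$. Their
theorems on the long element and on rank two follow in the same way. Two further short
arguments recover their \emph{key polynomial} criterion, the classification of
Y.~Gao--R.~Hodges--A.~Yong and M.~Can--P.~Saha, and a recent theorem of J.~Min.
\end{abstract}

\section{Introduction}\label{sec:1}

\subsection{Main definitions}
Let $G\supseteq B\supseteq T$ be a connected complex reductive group, a Borel subgroup and
a maximal torus. The Weyl group $W$ has simple reflections $s_1,\ldots,s_r$, corresponding
to simple roots $\alpha_1,\ldots,\alpha_r$. For $w\in W$, put
\[J(w)=\{j\in[r]:\ell(s_jw)<\ell(w)\},\]
and let $\supp(w)$ be the set of $j$ such that $s_j$ occurs in a reduced word of $w$. For
$I\subseteq[r]$, write $w_0(I)$ for the longest element of $\langle s_j:j\in I\rangle$.

\begin{definition}[{\cite[Definition~1.1]{HY}}]\label{def:word}
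Suppose $I\subseteq J(w)$. A reduced word of $w$ is an \emph{$I$-witness} if
\begin{itemize}
\item[(S.1)] no $s_j$ with $j\notin I$ is repeated, and
\item[(S.2)] for each connected component ${\mathcal C}$ of $I$ in the Dynkin diagram, at
most $\ell(w_0({\mathcal C}))+\#{\mathcal C}$ of its letters come from ${\mathcal C}$.
\end{itemize}
If an $I$-witness exists, $w$ is \emph{$I$-spherical}.
\end{definition}

The Schubert variety $X_w\subseteq G/B$ is the closure of the cell $C_w=BwB/B$. Let
$P_I=L_I\ltimes R_u(P_I)$ be the standard parabolic subgroup, with $T\subseteq L_I$. When
$I\subseteq J(w)$, the Levi subgroup $L_I$ acts on $X_w$.

\begin{definition}[{\cite[Definition~1.8]{HY}}]\label{def:geo}
$X_w$ is \emph{$L_I$-spherical} if the Borel subgroup $B_I=B\cap L_I$ of $L_I$ has a dense
orbit in $X_w$.
\end{definition}

A dense orbit is automatically open. The choice of Borel subgroup of $L_I$ is immaterial,
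as all are conjugate.

\subsection{Spherical elements and Schubert geometry}
R.~Hodges--A.~Yong \cite{HY} conjectured that these two definitions agree. Their paper
culminates in the following case, for $G=GL_n$. The \emph{code} of $w\in{\mathfrak S}_n$
has $i$-th entry $\#\{j>i:w(j)<w(i)\}$. A permutation is \emph{bigrassmannian} if it and
its inverse each have one descent; equivalently, its code is $(0^f,a^b,0^g)$ with
$a,b\geq 1$.

\begin{theorem}[{\cite[Theorem~3.6]{HY}}]\label{thm:main}
For bigrassmannian $w\in{\mathfrak S}_n$, the following are equivalent:
\begin{itemize}
\item[(I)] $X_w$ is $L_{J(w)}$-spherical;
\item[(II)] $w$ is $J(w)$-spherical;
\item[(III)] $\code(w)$ is $(0^f,a,0^g)$, $(0^f,1^b,0^g)$ or $(0^f,2^2,0^g)$.
\end{itemize}
\end{theorem}

The proof in \cite{HY} translates (I) into multiplicity-freeness of key polynomials, and
finds multiplicities by a tableau rule of C.~Ross--A.~Yong. The spherical cases rest on the
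classifications of P.~Karuppuchamy \cite{Karupp} and J.~Stembridge, with an embedding
lemma.

Call an element of $W$ \emph{Boolean} if it is a product of distinct simple reflections.
Y.~Gao--R.~Hodges--A.~Yong \cite{GHY1} later proved, for $GL_n$, that each definition holds
exactly when $w_0(I)w$ is Boolean. The geometric half was extended to every $G$ in
\cite{GHY2}, and independently by M.~Can--P.~Saha \cite{CS}; Y.~Gao--R.~Hodges \cite{GH}
refined it to a complexity formula. In type $D_4$ the two definitions differ
\cite[Section~2]{GHY2}. The shortest earlier route to Theorem~\ref{thm:main} that we know
goes through these results. On the geometric side, \cite{GHY2} constructs a slice to the
$B_I$-orbits in $C_w$, and then applies \cite{Karupp} and the theorem that spherical
varieties have finitely many Borel orbits. The comparison with Definition~\ref{def:word}
is a separate argument \cite[Section~2]{GHY1}.

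Our proof needs no classification theorem, slice, or representation theory. We place both
definitions between two conditions on $u=w_0(I)w$:
\[u \text{ is Boolean}\ \Longrightarrow\ \text{either definition}\ \Longrightarrow\
\ell(u)\leq\#\supp(w).\]
For bigrassmannian $w$ the two ends visibly coincide.

Both arrows have precedents. The dense orbit in the first is the one used in
\cite{GHY2,GH}; we verify its density by one identity of double cosets. The second sharpens
a dimension bound of D.~Brewster--R.~Hodges--A.~Yong \cite{BHY}, by using the support of
$w$ in place of the rank. The point is that this sharpened bound is exact in the cases
treated in \cite{HY}.

\subsection{Summary of the remaining sections}
Section~\ref{sec:2} proves the two arrows (Proposition~\ref{prop:key}). It and the
computation in Section~\ref{sec:3} are the entire proof of Theorem~\ref{thm:main}. The rest
of the paper gives short proofs of these known results:
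\begin{itemize}
\item[(A)] The theorems of \cite{HY} on the long element and on rank two
(Section~\ref{sec:2}).
\item[(B)] The comparison theorem of \cite{GHY1}, for all permutations
(Section~\ref{sec:4}).
\item[(C)] The classification of \cite{GHY2,CS}, the key polynomial criterion
\cite[Theorem~4.13]{HY}, and the staircase conjecture \cite[Conjecture~4.19]{HY}, which
J.~Min \cite{Min} first proved using Lakshmibai--Seshadri paths (Section~\ref{sec:5}).
\end{itemize}

\section{Basic properties and examples}\label{sec:2}

From now on $I\subseteq J(w)$ and $u=w_0(I)w$. We use three textbook facts; see
\cite[Chapters~2--3]{BB} and \cite[\S14]{Borel}.
\begin{itemize}
\item[(F1)] $\ell(w)=\ell(w_0(I))+\ell(u)$.
\item[(F2)] If $\ell(vv')=\ell(v)+\ell(v')$, then $Bvv'B=BvBv'B$.
\item[(F3)] If $s_{i_1}\cdots s_{i_k}$ is a reduced word of $v$, then $C_v$ is
$T$-equivariantly isomorphic to ${\mathbb C}^k$ with weights
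$\beta_t=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$, $1\leq t\leq k$.
\end{itemize}
Since $\beta_t-\alpha_{i_t}$ lies in the span of $\alpha_{i_1},\ldots,\alpha_{i_{t-1}}$,
induction on $t$ gives
\begin{equation}\label{eqn:span}
\operatorname{span}(\beta_1,\ldots,\beta_k)=\operatorname{span}(\alpha_j:j\in\supp(v)).
\end{equation}

\begin{proposition}\label{prop:key}
\
\begin{itemize}
\item[(I)] If $u$ is Boolean, then $w$ is $I$-spherical and $X_w$ is $L_I$-spherical.
\item[(II)] If $w$ is $I$-spherical or $X_w$ is $L_I$-spherical, then
\begin{equation}\label{eqn:star}
\ell(u)\leq\#\supp(w).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(I) By (F1), a reduced word of $w_0(I)$ followed by one of $u$ is an $I$-witness.

By (\ref{eqn:span}), the weights of $C_u$ are linearly independent, so $T$ has a dense
orbit $Tq$ in $C_u$. Now $B=B_IR_u(P_I)$, and $w_0(I)$ normalizes $R_u(P_I)\subseteq B$.
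With (F1) and (F2), this yields
\[C_w=B\,w_0(I)\,C_u=B_I\,w_0(I)\,C_u.\]
Hence the orbit $B_I\,w_0(I)\,q=B_I\,w_0(I)\,Tq$ is dense in $C_w$.

(II) By (F1), we must show $\ell(w)\leq\ell(w_0(I))+\#\supp(w)$. Given an $I$-witness, add
up (S.1) over $j\in\supp(w)-I$ and (S.2) over all components. As $I\subseteq\supp(w)$, the
sum is the desired inequality.

Suppose instead that $B_I$ has a dense orbit. This orbit meets $C_w$. By (\ref{eqn:span}),
a subgroup of $T$ of codimension $\#\supp(w)$ fixes $C_w$ pointwise. Since
$\dim B_I=\ell(w_0(I))+\dim T$, the orbit has dimension at most
$\ell(w_0(I))+\#\supp(w)$. Its dimension is $\ell(w)$.
\end{proof}

Thus the two definitions agree whenever (\ref{eqn:star}) forces $u$ to be Boolean.

\begin{corollary}[Rank two {\cite[Theorem~2.10]{HY}}]
If $r=2$, then $w$ is $I$-spherical if and only if $X_w$ is $L_I$-spherical.
\end{corollary}
\begin{proof}
Here (\ref{eqn:star}) gives $\ell(u)\leq 2$, so $u$ is Boolean.
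\end{proof}

\begin{corollary}[The long element {\cite[Theorem~2.4]{HY}}]
Let $G$ be simple and $w=w_0$. Each of Definitions~\ref{def:word} and~\ref{def:geo} holds
if and only if $I=[r]$, or $G$ has type $A_r$ and $I$ is $[1,r-1]$ or $[2,r]$.
\end{corollary}
\begin{proof}
In the listed cases $u$ is $id$, $s_r\cdots s_1$ or $s_1\cdots s_r$, hence Boolean.

Conversely, assume (\ref{eqn:star}) and let $d\notin I$. The length $\ell(u)$ counts the
positive roots that are not supported on $I$. For each node $j$, the sum of the simple
roots on the path from $d$ to $j$ is such a root. These $r$ roots must therefore be all of
them. So $d$ is the only node outside $I$, and the highest root is one of the path sums.
The latter forces type $A_r$, with $d$ an end node.
\end{proof}

\section{Proof of the bigrassmannian theorem}\label{sec:3}

Let $\code(w)=(0^f,a^b,0^g)$. In one-line notation, $w$ is obtained from the identity by
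exchanging two adjacent intervals, of sizes $a$ and $b$:
\[w=1,\ldots,f,\quad f+a+1,\ldots,f+a+b,\quad f+1,\ldots,f+a,\quad f+a+b+1,\ldots,n.\]
Hence $J(w)=\{f+a\}$, $\ell(w)=ab$, and $\supp(w)=[f+1,f+a+b-1]$. With $I=J(w)$ we have
$u=s_{f+a}w$, and (\ref{eqn:star}) reads
\[ab-1\leq a+b-1,\quad\text{that is,}\quad (a-1)(b-1)\leq 1.\]
The solutions are $b=1$, $a=1$, and $a=b=2$, which is (III). By
Proposition~\ref{prop:key}(II), each of (I) and (II) implies (III).

In these three cases $u$ is, respectively,
\[s_{f+a-1}\cdots s_{f+1},\qquad s_{f+2}\cdots s_{f+b},\qquad s_{f+1}s_{f+3}s_{f+2}.\]
Each is Boolean. By Proposition~\ref{prop:key}(I), (III) implies both (I) and (II).\qed

\section{The general linear group}\label{sec:4}

For arbitrary $w$, the inequality (\ref{eqn:star}) does not force $u$ to be Boolean. We
treat Definition~\ref{def:word} here and Definition~\ref{def:geo} in the next section.

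Let $W={\mathfrak S}_n$. Cut $[n]$ into intervals, called \emph{blocks}, after each element
of $D=[n-1]-I$. The generators $s_d$ with $d\in D$ are \emph{walls}.

\begin{proposition}[{\cite[Section~2]{GHY1}}]\label{prop:wires}
$w\in{\mathfrak S}_n$ is $I$-spherical if and only if $u$ is Boolean.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:key}(I), only ($\Rightarrow$) remains. Color each value by its
block, ordering the colors from left to right. Run an $I$-witness $R$ on $12\cdots n$,
reading from the left, with $s_i$ exchanging the entries in positions $i$ and $i+1$. As $R$
is reduced, each letter moves an entry rightward past a larger one. As $I\subseteq J(w)$,
every color class is decreasing in $w$. So any two entries of equal color are exchanged
exactly once.

Delete the letters that exchange equal colors, and call the resulting word $R'$. The
deleted letters do not affect the sequence of colors. Hence, when $R'$ is run, each letter
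moves an entry rightward past one of larger color. The outcome has the color sequence of
$w$, with every color class increasing; this is $u$. We show that $R'$ repeats no letter.

By (S.1), each wall occurs at most once in $R$. A wall therefore exchanges different
colors, and at most one entry passes it in each direction. Consequently, two entries of
equal color can be exchanged only inside their own block. A block of size $m$ thus hosts
$\binom m2$ deleted letters. By (S.2), at most $m-1$ letters of $R'$ act inside it.

If all $m-1$ generators of this block occur in $R'$, then each occurs once. Otherwise some
$s_p$ of the block is absent from $R'$. While $R'$ runs, the positions of the block that
are at most $p$ receive at most one entry of another color. It enters through the left
wall, so its color is smaller. Every letter of $R'$ acting within these positions moves
that entry one step to the right, so these letters are distinct. The positions greater than
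$p$ are handled symmetrically.
\end{proof}

\section{Polynomials}\label{sec:5}

\subsection{Sphericality and multiplicities}
Let $G$ be arbitrary again, and extend characters of $T$ to $B$. The closure
$Y_v=\overline{BvB}\subseteq G$ is irreducible, and it contains the representatives of all
$v'\leq v$. For a dominant character $\lambda$,
\[H^0(X_w,\lineb{\lambda})=\{F\in{\mathbb C}[Y_w]: F(gb)=\lambda(b)F(g)
\text{ for all } b\in B\},\]
and $L_I$ acts on this space by left translation. Call $F$ an \emph{eigenfunction of weight
$\mu$} if $F(bg)=\mu(b)F(g)$ for all $b\in B_I$. By highest weight theory,
$H^0(X_w,\lineb{\lambda})$ is multiplicity-free if and only if it does not contain two
linearly independent eigenfunctions of the same weight.

Let $e_\lambda$ be a highest weight vector of the irreducible $G$-module $V_\lambda$. For
$v\in W$, let $p_{v\lambda}(g)$ be the coordinate of $ge_\lambda$ in the one-dimensional
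weight space of weight $v\lambda$. This is a \emph{generalized minor} \cite{FZ}. It
restricts to an element of $H^0(X_w,\lineb{\lambda})$, and $p_{v\lambda}(v)\neq 0$.

\begin{lemma}\label{lem:eigen}
If $I\subseteq J(v)$, then $p_{v\lambda}$ is an eigenfunction of weight $v\lambda$.
\end{lemma}
\begin{proof}
Let $j\in I$ and $k>0$. Since $v^{-1}\alpha_j$ is negative,
$v\lambda-k\alpha_j=v(\lambda-kv^{-1}\alpha_j)$ is not a weight of $V_\lambda$. So the root
subgroup of $\alpha_j$ does not change the $v\lambda$-coordinate of any vector. These
subgroups and $T$ generate $B_I$.
\end{proof}

\begin{theorem}[{\cite{GHY2,CS,Min}}]\label{thm:general}
The following are equivalent:
\begin{itemize}
\item[(I)] $u$ is Boolean;
\item[(II)] $X_w$ is $L_I$-spherical;
\item[(III)] $H^0(X_w,\lineb{\lambda})$ is a multiplicity-free $L_I$-module for all
dominant $\lambda$.
\end{itemize}
If $G=GL_n$ and $u$ is not Boolean, then (III) fails for every
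$\lambda=(\lambda_1>\cdots>\lambda_n)$.
\end{theorem}

Below, (II)$\Rightarrow$(III) is the classical argument of \cite{VK}. The pair $F,F'$ is
modelled on the two monomials of a cluster exchange relation \cite{BFZ}, although no
cluster theory is used.

\begin{proof}
(I)$\Rightarrow$(II) is in Proposition~\ref{prop:key}.

(II)$\Rightarrow$(III): Choose $g$ with $B_IgB$ dense in $Y_w$. An eigenfunction of given
weight in $H^0(X_w,\lineb{\lambda})$ is determined by its value at $g$.

(III)$\Rightarrow$(I): Suppose $u$ is not Boolean. Write a reduced word of $w_0(I)$
followed by one of $u$. In the second part, choose two successive occurrences of some
letter $s=s_i$. Let $y$ be the product of all letters before the first occurrence. Let $z$
be the product of all letters up to and including the second. Then
\[z=ysvs \text{ with } i\notin\supp(v),\qquad y<zs<z\leq w,\qquad
I\subseteq J(y)\cap J(z).\]
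Choose a character $\omega$ with $\langle\omega,\alpha_j^\vee\rangle=0$ for $j\neq i$ and
$c:=\langle\omega,\alpha_i^\vee\rangle>0$. The character
$\nu=\omega+s\omega=2\omega-c\alpha_i$ is dominant and fixed by $s$. Since $v$ fixes
$\omega$, we have $zs\omega=ys\omega$. Substituting $s\omega=\nu-\omega$ gives
\[y\omega+z\nu=z\omega+y\nu.\]
By Lemma~\ref{lem:eigen}, it follows that
\[F=p_{y\omega}\,p_{z\nu}\quad\text{and}\quad F'=p_{z\omega}\,p_{y\nu}\]
are eigenfunctions of the same weight in $H^0(X_w,\lineb{\omega+\nu})$.

They are linearly independent. First, $F'\neq0$ on $Y_w$, which is irreducible and contains
$y$ and $z$. Likewise $F\neq 0$ on $Y_{zs}$, which contains $y$ and $zs$, because
$z\nu=zs\nu$. Finally, $F'=0$ on $Y_{zs}$. Indeed, for $g\in BzsB$, every weight occurring
in $ge_\omega$ is $zs\omega$ plus a sum of positive roots. But
$z\omega=zs\omega-c\,zs\alpha_i$, and the root $zs\alpha_i$ is positive since $zs<z$. Thus
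$p_{z\omega}(g)=0$. So (III) fails.

For $GL_n$, take $\omega=(1^i,0^{n-i})$, so that
$\omega+\nu=(3^{i-1},2,1,0^{n-i-1})$. If $\lambda$ is strictly decreasing, then
$\mu=\lambda-\omega-\nu$ is dominant. Hence $p_{w\mu}F$ and $p_{w\mu}F'$ are independent
eigenfunctions of the same weight in $H^0(X_w,\lineb{\lambda})$.
\end{proof}

\subsection{Key polynomials}
Let $G=GL_n$, and let $\lambda$ be a partition with at most $n$ parts. For a reduced word
$s_{i_1}\cdots s_{i_k}$ of $w$, the \emph{key polynomial} is
\[\kappa_{w\lambda}=\pi_{i_1}\cdots\pi_{i_k}(x_1^{\lambda_1}\cdots x_n^{\lambda_n}),
\qquad\text{where } \pi_jf=\frac{x_jf-x_{j+1}s_jf}{x_j-x_{j+1}}.\]
Demazure's character formula states that $\kappa_{w\lambda}$ is the $T$-character of
$H^0(X_w,\lineb{\lambda})^*$; see \cite[Section~3.3]{BK}. As in \cite{HY}, we cite it to
pass from modules to polynomials.

The characters of the irreducible polynomial $L_I$-modules are the products of Schur
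polynomials with one factor for each block. So $\kappa_{w\lambda}$ is a nonnegative integer
combination of these products, which is \cite[Theorem~4.13(I)]{HY}. It is
\emph{$D$-multiplicity-free} if no coefficient exceeds $1$.

\begin{corollary}[{\cite[Conjecture~3.2, Theorem~4.13(II), Conjecture~4.19]{HY}}]
For $w\in{\mathfrak S}_n$ and $I\subseteq J(w)$, the following are equivalent:
\begin{itemize}
\item[(I)] $w$ is $I$-spherical;
\item[(II)] $X_w$ is $L_I$-spherical;
\item[(III)] $\kappa_{w\lambda}$ is $D$-multiplicity-free for every partition $\lambda$
with at most $n$ parts;
\item[(IV)] $\kappa_{w\lambda}$ is $D$-multiplicity-free for $\lambda=(n,n-1,\ldots,1)$.
\end{itemize}
\end{corollary}
\begin{proof}
A module is multiplicity-free exactly when its dual is. By Proposition~\ref{prop:wires} and
Theorem~\ref{thm:general}, each statement is therefore equivalent to $u$ being Boolean.
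\end{proof}

\begin{example}
Let $w=24531$ and $I=\{1,3\}$, so that $u=s_2s_3s_4s_3$. In the proof of
Theorem~\ref{thm:general} we get $i=3$, $y=24135$ and $z=w$. Write $\Delta_A$ for the minor
with row set $A$ and the first $\#A$ columns. Up to scalars,
\[F=\Delta_{24}\Delta_{124}\Delta_{2345}\quad\text{and}\quad
F'=\Delta_{24}\Delta_{245}\Delta_{1234}.\]
For $\lambda=(5,4,3,2,1)$ we multiply both by $\Delta_2\Delta_{12345}$ and reach the weight
$(2,5,2,4,2)$. Sorting within blocks, this accounts for the term $2s_{(5,2),(4,2),(2)}$ in
the expansion of $\kappa_{1,5,2,4,3}$ in \cite[Example~4.18]{HY}.
\end{example}

\end{document}
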